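\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hk}{\mathcal{H}_{k}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title[Carleman estimates for Grushin operators]{An elementary proof of the Carleman estimates for higher step Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleman estimate, Grushin operator, orthogonal polynomials on the ball, unique continuation}
\subjclass[2020]{Primary 35H20, 35B60; Secondary 42C05}

\begin{abstract}
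We give a short proof of the $L^{p}-L^{q}$ Carleman estimates of De Bie and Lian for the Grushin operators $\Delta_{x}+|x|^{2\alpha}\Delta_{y}$ on $\R^{n}\times\R^{m}$, and of the resulting strong unique continuation theorem. The Grushin-harmonics are expressed through orthogonal polynomials on the unit ball of $\R^{m}$. The bounds needed for them then come from a telescoping sum and from comparing a polynomial with its dilates. No formula or inequality for special functions is used. The proof applies to all $n\ge2$, $m\ge1$ and $\alpha\in\mathbb{N}$, and so also settles the cases with $n=2$ that had been left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weighted a priori inequalities have been the main route to unique continuation since Carleman \cite{car}. For $-\Delta+V$ on $\R^{n}$, $n\ge3$, Jerison and Kenig \cite{JK} reached the critical class $V\in L^{n/2}_{\rm loc}$, and Jerison \cite{JD} derived their inequality from bounds for spherical harmonics. For sub-elliptic operators, unique continuation can fail even when $V$ is smooth \cite{Bah}. Positive results do hold for the Grushin operator
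\[
\Delta_{\alpha}=\Delta_{x}+|x|^{2\alpha}\Delta_{y},\qquad (x,y)\in\R^{n}\times\R^{m}.
\]
The first ones, due to Garofalo \cite{Ga}, require $V$ to be dominated by an angle function $\psi$ which vanishes at $x=0$. Garofalo and Shen \cite{GS} adapted Jerison's method to allow $V\in L^{r}_{\rm loc}$ when $m=\alpha=1$. De Bie and Lian \cite{DL} then treated higher values of $m$ and $\alpha\in\mathbb{N}=\{1,2,\dots\}$. Their main result is the inequality
\begin{equation}\label{carl0}
\|\rho^{-s}\psi^{\varepsilon}g\|_{L^{q}(\rho^{-Q}{\rm d}x\,{\rm d}y)}\le C\|\rho^{2-s}\psi^{-\varepsilon}\Delta_{\alpha}g\|_{L^{p}(\rho^{-Q}{\rm d}x\,{\rm d}y)}
\end{equation}
for $0<\varepsilon<1/8$ and $s>100$ at a fixed distance from the integers. Here $\rho$ is the gauge norm, $Q$ is the homogeneous dimension, $p=2r/(r+1)$, $q=2r/(r-1)$, and $r$ is listed in Table \ref{tab}. Recently, Banerjee and Garofalo \cite{BG} found an $L^{2}$ proof of strong unique continuation for $n\ge3$, $0<\alpha\le1$ and $|V|\le C\rho^{-b}$ with $b<2$. Their work does not address \eqref{carl0} or general potentials in $L^{r}_{\rm loc}$, and we know of no proof of \eqref{carl0} other than those in \cite{GS,DL}.

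The proof in \cite{DL} starts from an explicit basis of Jacobi polynomials. It draws on the addition formula of Koornwinder and Xu \cite{koo,Xu}, the inequality of Haagerup and Schlichtkrull \cite{HS}, the asymptotics of Brauchart and Grabner \cite{BrG}, complex interpolation, and a dyadic decomposition of the resolvent. The argument below needs none of these. Apart from basic facts about ordinary spherical harmonics, the only result we quote is the Hardy--Littlewood--Sobolev inequality on the line.

Put $a=\alpha+1$ and
\begin{equation}\label{r0}
r_{0}=\begin{cases}1+a(n+m-2),& m\ge2,\\ 1+a(n-1)/2,& m=1.\end{cases}
\end{equation}
We prove \eqref{carl0} for all $n\ge2$, $m\ge1$, $\alpha\in\mathbb{N}$ and $r_{0}\le r<\infty$. Table \ref{tab} shows that this range contains every exponent of \cite{DL}. Unless $m=\alpha=1$, we can also take $\varepsilon=0$, and unique continuation then holds for $V\in L^{r_{0}}_{\rm loc}$.

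\begin{table}[ht]
\centering
\caption{The exponent $r=(1/p-1/q)^{-1}$, with $a=\alpha+1$}\label{tab}
\begin{tabular}{ccccc}
\toprule
$m$ & $n$ & $\alpha$ & $r$ in \cite[Table 1]{DL} & $r_{0}$\\
\midrule
$1$ & $\ge2$ & $1$ & $n$ & same\\
$1$ & $2,3$ & $\ge2$ & $1+3a/2$ & $1+a(n-1)/2$\\
$1$ & $\ge4$ & $\ge2$ & $1+a(n-1)/2$ & same\\
\midrule
$\ge2$ & $2,3$ & $1$ & $1+a(n+m-2)$ & same\\
$\ge2$ & $\ge4$ & $\ge1$ & $1+a(n+m-2)$ & same\\
$\ge2$ & $3$ & $\ge2$ & $1+a(m+2)$ & $1+a(m+1)$\\
$\ge2$ & $2$ & $\ge2$ & not listed & $1+am$\\
\bottomrule
\end{tabular}
\end{table}

We keep the plan of \cite{JD,GS,DL}: prove a uniform bound and a weighted $L^{2}$ bound for the Grushin-harmonics, and conclude by fractional integration in $\log\rho$. The simplification lies in how the two bounds are obtained. We regard the Grushin-harmonics as orthogonal polynomials on the unit ball of $\R^{m}$, and never choose an explicit basis.

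\smallskip
(I) {\bf A telescoping sum for the uniform bound}

Differentiation links the spaces of orthogonal polynomials that make up one eigenspace. A suitable sum $T$ of their reproducing kernels therefore satisfies a two-sided differential inequality. This bounds $T$ by its integral, and the integral is a count of dimensions. The model for this step is the classical identity $J_{\mu}^{2}(x)+2\sum_{i\ge1}J_{\mu+i}^{2}(x)=2\mu\int_{0}^{x}J_{\mu}^{2}(u)u^{-1}\dd u$, $\mu>0$, for Bessel functions; see \cite[Chapter V]{Wat}.

\smallskip
(II) {\bf A dilation for the weighted $L^{2}$ bound}

An orthogonal polynomial has the least norm among all polynomials with the same leading part. Comparing it with its own dilates shows that it has little mass near the boundary of the ball. An infinitesimal form of this comparison, based on Euler's operator, appears in Figueroa \cite{Fig}. Using a finite dilation lets us include the constant weight, which occurs when $n=2$.

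\smallskip
Section \ref{sec2} sets up the coordinates and the polynomials, and Section \ref{sec3} describes the Grushin-harmonics. Steps (I) and (II) are carried out in Section \ref{sec4}. The Carleman estimate and unique continuation follow in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $n\ge2$, $m\ge1$, $\alpha\in\mathbb{N}$ and $a=\alpha+1$. Functions are real-valued. The complex case of the Carleman estimate follows by taking real and imaginary parts, and the proof of unique continuation is then unchanged. Constants $C$ may depend on $n,m,\alpha$ and on the fixed exponents in a statement. They never depend on the degrees $k,d,D$ or on $s$.

\subsection{Grushin operator}
Let $\nabla_{\alpha}=(\nabla_{x},|x|^{\alpha}\nabla_{y})$, $Q=n+am$, and
\[
\rho=\big(|x|^{2a}+a^{2}|y|^{2}\big)^{1/(2a)},\qquad \psi=(|x|/\rho)^{2\alpha}\le1,\qquad v=\log\rho .
\]
These functions are smooth away from the origin. Homogeneity always refers to the dilations $(x,y)\mapsto(\lambda x,\lambda^{a}y)$, whose generator is $\mathbb{E}=x\cdot\nabla_{x}+ay\cdot\nabla_{y}$. Differentiation gives $(\nabla_{x}v,|x|^{2\alpha}\nabla_{y}v)=\psi\rho^{-2}(x,ay)$. Hence, as in \cite{Ga},
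\[
\nabla_{\alpha}v\cdot\nabla_{\alpha}H=\psi\rho^{-2}\,\mathbb{E}H,\qquad|\nabla_{\alpha}v|^{2}=\psi\rho^{-2},\qquad\Delta_{\alpha}v=(Q-2)\psi\rho^{-2}.
\]
If $H$ is smooth away from the origin and homogeneous of degree $k$, and $\varphi\in C^{\infty}(\R)$, it follows that
\begin{equation}\label{prod}
\Delta_{\alpha}\big(\varphi(v)H\big)=\varphi\,\Delta_{\alpha}H+\psi\rho^{-2}\big(\varphi''+(2k+Q-2)\varphi'\big)H .
\end{equation}

\subsection{Polar coordinates}
Let $\B$ be the closed unit ball of $\R^{m}$. We use the coordinates $(v,\omega,\xi)$, where
\[
\omega=x/|x|\in\mathbb{S}^{n-1},\qquad\xi=ay/\rho^{a}\in\B .
\]
\emph{The letter $t$ always stands for $1-|\xi|^{2}$.} Thus $|x|=\rho\,t^{1/(2a)}$ and $\psi=t^{\alpha/a}$. Functions on $\Omega=\{\rho=1\}$ are identified with functions of $(\omega,\xi)$. Put
\[
\gamma=\frac{n-2}{2a},\qquad{\rm d}\Omega=t^{\gamma}\dd\xi\dd\omega,\qquad{\rm d}\sigma=\psi^{-1}\dd\Omega=t^{\frac{n}{2a}-1}\dd\xi\dd\omega .
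\]
Both measures are finite. The point $(|x|^{a},ay)=\rho^{a}(\sqrt{t},\xi)$ is written here in the usual polar coordinates of a half-space of $\R^{m+1}$, and the unit hemisphere has area element $t^{-1/2}\dd\xi$. This gives
\begin{equation}\label{meas}
\rho^{-Q}\dd x\dd y=a^{-m}\dd v\dd\sigma .
\end{equation}

\subsection{Orthogonal polynomials on the ball}
For $\mu\ge0$ let $\langle P,R\rangle_{\mu}=\int_{\B}PR\,t^{\mu}\dd\xi$. Let $\V_{d}^{\mu}$ be the space of polynomials of degree at most $d$ that are orthogonal to all polynomials of degree less than $d$, and let $\V_{-1}^{\mu}=\{0\}$. Its dimension is the number of monomials of degree $d$. By the Weierstrass theorem, $L^{2}(\B,t^{\mu}\dd\xi)=\bigoplus_{d\ge0}\V_{d}^{\mu}$. Write $\partial=\partial/\partial\xi_{1}$ and $E=\xi\cdot\nabla$, and set
\begin{align*}
\mathcal{D}_{\mu}P&=t^{-\mu}\operatorname{div}\big(t^{\mu}(\nabla P-\xi\,EP)\big)=\Delta P-E(E+2\mu+m)P,\\
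\partial_{\mu}^{*}R&=-t^{-\mu}\partial(t^{\mu+1}R)=-t\,\partial R+2(\mu+1)\xi_{1}R .
\end{align*}
The next two facts are well known \cite{DX,Fig}. We include the proofs.

\begin{lemma}\label{ball}
{\rm (1)} If $P\in\V_{d}^{\mu}$, then $\mathcal{D}_{\mu}P=-d(d+2\mu+m)P$.

{\rm (2)} The operators $\partial$ and $\partial_{\mu}^{*}$ restrict to mutually adjoint maps $\V_{d}^{\mu}\to\V_{d-1}^{\mu+1}$ and $\V_{d-1}^{\mu+1}\to\V_{d}^{\mu}$.
\end{lemma}

\begin{proof}
(1) Since $\xi\cdot(\nabla P-\xi\,EP)=t\,EP$ vanishes on $\partial\B$, the operator $\mathcal{D}_{\mu}$ is symmetric on polynomials. It does not raise degrees, so it preserves $\V_{d}^{\mu}$. Thus $\mathcal{D}_{\mu}P+d(d+2\mu+m)P$ lies in $\V_{d}^{\mu}$. It has degree less than $d$, so it is zero.

(2) For all polynomials, integration by parts gives $\langle\partial P,R\rangle_{\mu+1}=\langle P,\partial_{\mu}^{*}R\rangle_{\mu}$. Both mapping properties follow, because $\partial$ lowers the degree and $\partial_{\mu}^{*}$ raises it by at most one.
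\end{proof}

\section{Spherical harmonics for the Grushin operator}\label{sec3}

Let $\Y_{\ell}$ be the space of ordinary harmonic polynomials on $\R^{n}$ that are homogeneous of degree $\ell$. Recall that $L^{2}(\mathbb{S}^{n-1})=\bigoplus_{\ell}\Y_{\ell}$ and $\dim\Y_{\ell}\le C(\ell+1)^{n-2}$. By rotation invariance, the squares of an orthonormal basis of $\Y_{\ell}$ add up to $\dim\Y_{\ell}/|\mathbb{S}^{n-1}|$ on the sphere.

\begin{definition}
Put $\mu_{\ell}=\gamma+\ell/a$. For an integer $k\ge0$, let $\Hk$ be the span of the functions
\begin{equation}\label{basis}
h=t^{\ell/(2a)}\,Y(\omega)P(\xi),\qquad Y\in\Y_{\ell},\quad P\in\V_{d}^{\mu_{\ell}},\quad\ell+ad=k .
\end{equation}
\end{definition}

The following decomposition is stated in terms of Gegenbauer and Jacobi polynomials in \cite{GS,DL}.

\begin{theorem}\label{dec}
We have the orthogonal sum $L^{2}(\Omega,{\rm d}\Omega)=\bigoplus_{k\ge0}\Hk$. Each $h\in\Hk$, extended homogeneously of degree zero, is smooth away from the origin, and for $\varphi\in C^{\infty}(\R)$,
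\begin{equation}\label{sep}
\Delta_{\alpha}\big(\varphi(v)h\big)=\psi\rho^{-2}\,h\cdot(\partial_{v}-k)(\partial_{v}+k+Q-2)\varphi .
\end{equation}
\end{theorem}

\begin{proof}
Multiplication by $t^{\ell/(2a)}$ is a unitary map from $L^{2}(\B,t^{\mu_{\ell}}\dd\xi)$ onto $L^{2}(\B,t^{\gamma}\dd\xi)$. Expanding first in $\omega$ and then in $\xi$ therefore gives the orthogonal sum.

For $h$ as in \eqref{basis}, the function $\rho^{k}h=\rho^{ad}Y(x)P(\xi)$ is smooth away from the origin. We claim that for every polynomial $P$,
\begin{equation}\label{harm}
\Delta_{\alpha}\big(\rho^{ad}Y(x)P(\xi)\big)=a^{2}\psi\rho^{ad-2}\,Y(x)\big[\mathcal{D}_{\mu_{\ell}}P+d(d+2\mu_{\ell}+m)P\big](\xi).
\end{equation}
By linearity, let $P$ be a monomial of degree $j$. Apply \eqref{prod} with $\varphi=e^{a(d-j)v}$ and $H=Y(x)P(ay)$, which has degree $\ell+aj$. Since $2\ell+Q-2=a(2\mu_{\ell}+m)$, we obtain \eqref{harm} with $\Delta P+(d-j)(d+j+2\mu_{\ell}+m)P$ in the bracket. The two brackets are equal because $EP=jP$.

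By \eqref{harm} and Lemma \ref{ball}(1), $\Delta_{\alpha}(\rho^{k}h)=0$. Now \eqref{sep} is \eqref{prod} with $H=\rho^{k}h$ and with $e^{-kv}\varphi$ in place of $\varphi$.
\end{proof}

Write $k=\ell_{0}+aD$ with $0\le\ell_{0}\le\alpha$, and let $\mu=\mu_{\ell_{0}}$. The pairs in \eqref{basis} are $(\ell,d)=(\ell_{0}+ai,D-i)$, so the polynomial spaces that occur in $\Hk$ are
\begin{equation}\label{chain}
\V_{D-i}^{\mu+i},\qquad 0\le i\le D .
\end{equation}
Consecutive spaces in this list are linked by Lemma \ref{ball}(2). As $k$ varies, $\mu$ takes only $a$ different values, all at least $\gamma$. Constants that depend on $\mu$ are therefore harmless.

\section{Bounds for the Grushin-harmonic projection}\label{sec4}

\subsection{$L^{1}-L^{\infty}$ estimates}
Let $\{e_{j}\}$ be an orthonormal basis of $\V_{d}^{\mu}$. The sum $\sum_{j}e_{j}(\xi)^{2}$ does not depend on the basis, so it is invariant under ${\rm O}(m)$. It is therefore a polynomial in $t$, and we can define
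\[
F_{\mu,d}(t)=t^{\mu}\sum_{j}e_{j}(\xi)^{2},\qquad F_{\mu,-1}=0 .
\]
Note that $\int_{\B}F_{\mu,d}\dd\xi=\dim\V_{d}^{\mu}$. In this subsection a prime denotes ${\rm d}/{\rm d}t$.

\begin{lemma}\label{ladder}
For $\mu\ge0$, $d\ge0$ and $0<t\le1$,
\[
t\,(F_{\mu,d}+F_{\mu+1,d-1})'=\mu F_{\mu,d}-(\mu+1)F_{\mu+1,d-1}.
\]
\end{lemma}

\begin{proof}
Let $\{f_{l}\}$ be an orthonormal basis of $\V_{d-1}^{\mu+1}$. By Lemma \ref{ball}(2),
\[
\sum_{j}e_{j}\,\partial e_{j}=\sum_{j,l}\langle\partial e_{j},f_{l}\rangle_{\mu+1}\,e_{j}f_{l}=\sum_{l}f_{l}\,\partial_{\mu}^{*}f_{l}.
\]
Put $K(t)=\sum e_{j}^{2}$ and $L(t)=\sum f_{l}^{2}$. Since $\partial t=-2\xi_{1}$, the left side is $-\xi_{1}K'$ and the right side is $\xi_{1}(tL'+2(\mu+1)L)$. Hence $K'+tL'+2(\mu+1)L=0$. Multiplying by $t^{\mu+1}$ gives the claim.
\end{proof}

\begin{lemma}\label{sum}
Let $0\le\nu\le\mu$ and $F_{i}=F_{\mu+i,D-i}$. There is $C=C(m,\mu,\nu)$ such that
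\[
\sum_{i=0}^{D}(i+1)^{2\nu}F_{i}(t)\le C(D+1)^{m+2\nu}\,t^{\nu},\qquad0<t\le1 .
\]
\end{lemma}

\begin{proof}
Let $c_{-1}=0$, $c_{0}=1$ and $c_{i}=(1+2\nu/i)c_{i-1}$ for $i\ge1$. Then $c_{i}$ is comparable to $(i+1)^{2\nu}$. Since $F_{D+1}=0$, we can set
\[
T=\sum_{i=0}^{D}c_{i}(F_{i}+F_{i+1})=\sum_{i=0}^{D}(c_{i}+c_{i-1})F_{i}.
\]
Lemma \ref{ladder} and summation by parts give
\[
tT'=\sum_{i=0}^{D}(\mu+i)(c_{i}-c_{i-1})F_{i}.
\]
The ratio of the coefficients of $F_{i}$ in $tT'$ and in $T$ is $\mu$ for $i=0$, and $\nu(\mu+i)/(\nu+i)$ for $i\ge1$. It always lies in $[\nu,\mu]$. Hence $\nu T\le tT'\le\mu T$, and so
\[
t^{\mu}\,T(1)\le T(t)\le t^{\nu}\,T(1),\qquad0<t\le1 .
\]
Integrating the first inequality over $\B$, we find
\[
T(1)\le C\int_{\B}T\dd\xi\le2Cc_{D}\sum_{i=0}^{D}\dim\V_{D-i}^{\mu+i}=2Cc_{D}\binom{D+m}{m}.
\]
The second inequality now finishes the proof.
\end{proof}

\begin{remark}
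For $\nu=\mu$ the proof gives $T(t)=t^{\mu}T(1)$. This is the diagonal case of the addition formula used in \cite{DL}. The freedom to take $\nu<\mu$ is what avoids a separate treatment of $n=2,3$.
\end{remark}

\begin{theorem}\label{sup}
If $h\in\Hk$ and $\|h\|_{L^{2}({\rm d}\Omega)}=1$, then $|h|^{2}\le C(k+1)^{n+m-2}$.
\end{theorem}

\begin{proof}
Expand $h$ in an orthonormal basis of the form \eqref{basis}. With the notation of \eqref{chain}, the Cauchy--Schwarz inequality gives
\[
|h|^{2}\le\sum_{i=0}^{D}\frac{\dim\Y_{\ell_{0}+ai}}{|\mathbb{S}^{n-1}|}\,t^{-\gamma}F_{i}(t)\le C(D+1)^{n-2-2\gamma}\,t^{-\gamma}\sum_{i=0}^{D}(i+1)^{2\gamma}F_{i}(t),
\]
where we used $2\gamma\le n-2$. Apply Lemma \ref{sum} with $\nu=\gamma$.
\end{proof}

\subsection{Weighted $L^{2}-L^{2}$ estimates}

\begin{lemma}\label{dil}
Let $\mu\ge0$, $P\in\V_{d}^{\mu}$ and $\|P\|_{\mu}=1$. Then
\[
\int_{\{t\le\tau\}}P^{2}\,t^{\mu}\dd\xi\le\frac{2(d+\mu+m)}{\max(1,\mu)}\,\tau,\qquad0<\tau<1 .
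\]
\end{lemma}

\begin{proof}
Let $\eta=\tau/\max(1,\mu)$ and $\theta=\sqrt{1-\eta}$. The polynomial $P(\theta\xi)-\theta^{d}P(\xi)$ has degree less than $d$, so it is orthogonal to $P$. Therefore $\|P(\theta\,\cdot)\|_{\mu}^{2}\ge\theta^{2d}$. Taking $\theta\xi$ as the new variable, this becomes
\[
\int_{\{t>\eta\}}P^{2}\,(t-\eta)^{\mu}\dd\xi\ge(1-\eta)^{d+\mu+m/2}\ge1-(d+\mu+m)\eta .
\]
Subtracting from $\|P\|_{\mu}^{2}=1$, we get
\[
\int_{\B}w\,P^{2}\,t^{\mu}\dd\xi\le(d+\mu+m)\eta,\qquad w=\begin{cases}1,&t\le\eta,\\1-(1-\eta/t)^{\mu},&t>\eta.\end{cases}
\]
We have $w\ge0$ everywhere, so it suffices to check that $w\ge1/2$ for $t\le\tau$. This is clear for $t\le\eta$. If $\eta<t\le\tau$, then $\tau=\mu\eta$, and $w\ge1-e^{-\mu\eta/t}\ge1-e^{-1}$.
\end{proof}

\begin{theorem}\label{l2}
Let $0<\beta<1$. If $h\in\Hk$ and $\|h\|_{L^{2}({\rm d}\Omega)}=1$, then
\[
\int_{\Omega}t^{-\beta}h^{2}\dd\Omega\le C(k+1)^{\beta}.
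\]
\end{theorem}

\begin{proof}
Put $M(\tau)=\int_{\{t\le\tau\}}h^{2}\dd\Omega$. By orthogonality in $\omega$, $M(\tau)$ is a convex combination of integrals as in Lemma \ref{dil}, with $P$ in the spaces \eqref{chain}. Hence $M(\tau)\le\min\{1,C(k+1)\tau\}$. Insert this in
\begin{equation}\label{cake}
\int_{\Omega}t^{-\beta}h^{2}\dd\Omega=1+\beta\int_{0}^{1}M(\tau)\,\tau^{-\beta-1}\dd\tau
\end{equation}
and split the integral at $\tau=(k+1)^{-1}$.
\end{proof}

\subsection{Tighter estimates on $\R^{n+1}$}
This subsection is needed only for $m=1$. Its conclusion is that of \cite[Section 4.3]{DL}, where neighbouring members of \eqref{chain} are also compared, but by means of explicit formulas.

\begin{theorem}\label{l2b}
Let $m=1$. If $h\in\Hk$ and $\|h\|_{L^{2}({\rm d}\Omega)}=1$, then
\[
\int_{\Omega}t^{-\beta}h^{2}\dd\Omega\le\begin{cases}C,&0<\beta<1/2,\\C(k+1)^{2\beta-1},&1/2<\beta<1.\end{cases}
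\]
\end{theorem}

\begin{proof}
The spaces \eqref{chain} are now one-dimensional. Let $e_{i}$ be a unit vector in $\V_{D-i}^{\mu+i}$, so that $F_{i}=t^{\mu+i}e_{i}^{2}$. For $0<\tau<1$ put $M_{i}=\int_{\{t\le\tau\}}F_{i}\dd\xi$. We claim that
\begin{equation}\label{sqrt}
M_{i}\le C\sqrt{\tau},\qquad0\le i\le D .
\end{equation}
If $i\ge D/2$, then $D+\mu+1\le3\max(1,\mu+i)$, and Lemma \ref{dil} gives $M_{i}\le6\tau$.

Let $i<D/2$. By Lemma \ref{ball}(2), there is a number $\kappa_{i}$ with $\partial e_{i}=\kappa_{i}e_{i+1}$ and $\partial_{\mu+i}^{*}e_{i+1}=\kappa_{i}e_{i}$. In one variable $\partial_{\mu+i}^{*}\partial=-\mathcal{D}_{\mu+i}$, so Lemma \ref{ball}(1) gives $|\kappa_{i}|\ge D-i>D/2$. The product rule yields
\[
\partial\big(t^{\mu+i+1}e_{i}e_{i+1}\big)=\kappa_{i}(F_{i+1}-F_{i}).
\]
The function being differentiated vanishes at $\xi=\pm1$ and has absolute value $(tF_{i}F_{i+1})^{1/2}$. Integrating over the two intervals that form $\{t\le\tau\}$, we obtain
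\[
|M_{i}-M_{i+1}|\le\frac{2\sqrt{\tau}}{D}\big(F_{i}(\tau)+F_{i+1}(\tau)\big).
\]
By Lemma \ref{sum} with $\nu=0$, the sum of the right sides over all $i<D/2$ is at most $C\sqrt{\tau}$. Since $M_{\lceil D/2\rceil}\le6\tau$, this proves \eqref{sqrt}.

The function $M$ in \eqref{cake} is a convex combination of the $M_{i}$. Thus $M(\tau)\le C\min\{\sqrt{\tau},(k+1)\tau\}$, and it remains to split the integral in \eqref{cake} at $\tau=(k+1)^{-2}$.
\end{proof}

\subsection{$L^{p}-L^{q}$ estimates}
From now on, with $r_{0}$ as in \eqref{r0}, we assume that
\begin{equation}\label{exp}
\begin{gathered}
r_{0}\le r<\infty,\qquad p=\frac{2r}{r+1},\qquad q=\frac{2r}{r-1},\\
\varepsilon\ge0,\qquad\text{and }\ \varepsilon>0\ \text{ if }m=\alpha=1 .
\end{gathered}
\end{equation}
Then $1/p+1/q=1$ and $1/p-1/q=1/r$. Let $\{h_{j}\}$ be an orthonormal basis of $\Hk$. For bounded $f$, define $\Pi_{k}f=\sum_{j}h_{j}\int_{\Omega}fh_{j}\dd\Omega$, the orthogonal projection onto $\Hk$. The same formula defines $\Pi_{k}(f/\psi)=\sum_{j}h_{j}\int_{\Omega}fh_{j}\dd\sigma$.

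\begin{theorem}\label{pq}
Assume \eqref{exp}. For every bounded measurable $f$ on $\Omega$,
\[
\|\psi^{\varepsilon}\,\Pi_{k}(f/\psi)\|_{L^{q}({\rm d}\sigma)}\le C(k+1)^{1-1/r}\,\|\psi^{-\varepsilon}f\|_{L^{p}({\rm d}\sigma)} .
\]
\end{theorem}

\begin{proof}
Let $h\in\Hk$ have norm one, and put $b=(n+m-2)/(r_{0}-1)$. Thus $b=1/a$ for $m\ge2$, and $b=2/a$ for $m=1$. Since $(q-2)/2=1/(r-1)$, Theorem \ref{sup} gives $|h|^{q-2}\le C(k+1)^{b}$. Moreover,
\[
\int_{\Omega}\psi^{\varepsilon q}h^{2}\dd\sigma=\int_{\Omega}t^{-(1-\varepsilon q)\alpha/a}\,h^{2}\dd\Omega\le C(k+1)^{1-b}.
\]
For $m\ge2$ this follows from Theorem \ref{l2} with $\beta=\alpha/a$. For $m=1$ it follows from Theorem \ref{l2b}, with $\beta=\alpha/a>1/2$ if $\alpha\ge2$, and with some $\beta<1/2$ if $\alpha=1$. Multiplying the two bounds gives $\int_{\Omega}\psi^{\varepsilon q}|h|^{q}\dd\sigma\le C(k+1)$. So for all $h\in\Hk$,
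\begin{equation}\label{lq}
\|\psi^{\varepsilon}h\|_{L^{q}({\rm d}\sigma)}\le A\|h\|_{L^{2}({\rm d}\Omega)},\qquad A=C(k+1)^{1/q}.
\end{equation}
Now take $h=\Pi_{k}(f/\psi)$. By \eqref{lq} and H\"older's inequality,
\[
\|\psi^{\varepsilon}h\|_{L^{q}({\rm d}\sigma)}^{2}\le A^{2}\int_{\Omega}fh\dd\sigma\le A^{2}\|\psi^{-\varepsilon}f\|_{L^{p}({\rm d}\sigma)}\|\psi^{\varepsilon}h\|_{L^{q}({\rm d}\sigma)} .
\]
As $2/q=1-1/r$, the theorem follows.
\end{proof}

\section{Carleman estimates and unique continuation}\label{sec5}

\subsection{Carleman inequalities}
We use the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{St} in the following form. If $1<p<q<\infty$ and $1/p-1/q=1/r$, then convolution with $|v|^{-1+1/r}$ is bounded from $L^{p}(\R)$ to $L^{q}(\R)$. We sum one-dimensional Green's functions directly, in the manner of Dos Santos Ferreira, Kenig and Salo \cite{DKS}. The next theorem contains \cite[Theorems 5.1 and 5.2]{DL} and the remaining rows of Table \ref{tab}.

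\begin{theorem}\label{main}
Let $n\ge2$, $m\ge1$, $\alpha\in\mathbb{N}$, and assume \eqref{exp}. There is $C=C(n,m,\alpha,r,\varepsilon)$ such that, for all $s>0$ with $\delta={\rm dist}(s,\mathbb{Z})>0$ and all $g\in C_{0}^{\infty}(\R^{n+m}\setminus\{0\})$,
\[
\|\rho^{-s}\psi^{\varepsilon}g\|_{L^{q}(\rho^{-Q}{\rm d}x\,{\rm d}y)}\le\frac{C}{\delta}\,\|\rho^{2-s}\psi^{-\varepsilon}\Delta_{\alpha}g\|_{L^{p}(\rho^{-Q}{\rm d}x\,{\rm d}y)} .
\]
\end{theorem}

\begin{proof}
Regard $u=\rho^{-s}g$ and $f=\rho^{2-s}\Delta_{\alpha}g$ as functions of $v\in\R$ whose values are bounded functions on $\Omega$. Both have compact support in $v$.

(I) \emph{Reduction to an ordinary differential equation.} Let $h\in\Hk$ and $\varphi\in C_{0}^{\infty}(\R)$. We have $\int(\Delta_{\alpha}g)\,\varphi h\dd x\dd y=\int g\,\Delta_{\alpha}(\varphi h)\dd x\dd y$. The operator $(\partial_{v}-k)(\partial_{v}+k+Q-2)$ is symmetric for the measure $e^{(Q-2)v}\dd v$. Hence \eqref{meas} and \eqref{sep} give
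\[
(\partial_{v}-k)(\partial_{v}+k+Q-2)\int_{\Omega}gh\dd\Omega=\int_{\Omega}\rho^{2}(\Delta_{\alpha}g)\,h\dd\sigma .
\]
With $b_{1}=s-k$ and $b_{2}=s+k+Q-2$, this says that
\[
(\partial_{v}+b_{1})(\partial_{v}+b_{2})\,\Pi_{k}u=\Pi_{k}(f/\psi).
\]
For $b\ne0$, the function $G_{b}(v)={\rm sgn}(b)\,e^{-bv}\mathbf{1}_{\{bv>0\}}$ is a fundamental solution of $\partial_{v}+b$. Since $\Pi_{k}u$ has compact support in $v$, we get $\Pi_{k}u=K_{k}*\Pi_{k}(f/\psi)$ with $K_{k}=(G_{b_{1}}-G_{b_{2}})/(b_{2}-b_{1})$. Now $b_{2}\ge|b_{1}|$ and $b_{2}-b_{1}\ge2(k+1)$, because $Q\ge4$. Therefore
\[
|K_{k}(v)|\le(k+1)^{-1}e^{-|s-k||v|}.
\]

(II) \emph{Summation over $k$.} For each $v$, the series $u(v)=\sum_{k}\Pi_{k}u(v)$ converges in $L^{2}({\rm d}\Omega)$, so a subsequence of its partial sums converges almost everywhere. Fatou's lemma, Minkowski's inequality and Theorem \ref{pq} yield
\begin{equation}\label{conv}
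\|\psi^{\varepsilon}u(v)\|_{L^{q}({\rm d}\sigma)}\le C\int_{\R}S(v-v')\,\|\psi^{-\varepsilon}f(v')\|_{L^{p}({\rm d}\sigma)}\dd v',
\end{equation}
where $S(v)=\sum_{k\ge0}(k+1)^{-1/r}e^{-|s-k||v|}$. Fix $v\ne0$. The function $\Phi(\lambda)=\lambda^{-1/r}e^{-\lambda|v|}$ decreases on $(0,\infty)$, so the $k$-th term of $S(v)$ is at most $\Phi(k+1)+\Phi(|s-k|)$. Treating $k<s$ and $k>s$ separately, we find
\[
S(v)\le3\sum_{j\ge0}\Phi(j+\delta)\le\frac{3}{\delta}\int_{0}^{\infty}\Phi(\lambda)\dd\lambda=\frac{3\,\Gamma(1-1/r)}{\delta}\,|v|^{-1+1/r}.
\]
Apply the Hardy--Littlewood--Sobolev inequality to \eqref{conv}. By \eqref{meas}, the result is the stated estimate.
\end{proof}

\subsection{The strong unique continuation property}
Fix $y_{0}\in\R^{m}$ and let $B_{R}=\{(x,y):\rho(x,y-y_{0})<R\}$. We write $u\in S^{2}_{\rm loc}(B_{R})$ if there are smooth functions $u_{j}$ such that $u_{j}$, $\nabla_{\alpha}u_{j}$ and $\Delta_{\alpha}u_{j}$ converge in $L^{2}_{\rm loc}(B_{R})$ to $u$, $\nabla_{\alpha}u$ and $\Delta_{\alpha}u$. This class contains the space $S^{2}(B_{R})$ of \cite{DL}, so the next theorem contains \cite[Theorem 5.4]{DL}. The deduction is Carleman's standard one; compare \cite[Section 6]{GS}.

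\begin{theorem}\label{ucp}
Let $V\in L^{r}_{\rm loc}(B_{R})$ with $r_{0}\le r\le\infty$, and with $r>r_{0}$ if $m=\alpha=1$. Suppose that $u\in S^{2}_{\rm loc}(B_{R})$ satisfies $|\Delta_{\alpha}u|\le|Vu|$, and that
\[
\int_{B_{\tau}}|u|^{2}\dd x\dd y=\mathcal{O}(\tau^{N})\quad\text{as }\tau\to0,\quad\text{for every }N>0 .
\]
Then $u=0$ in $B_{R}$.
\end{theorem}

\begin{proof}
By translation, let $y_{0}=0$. All norms below are for Lebesgue measure. Integration by parts against a cutoff function of $\rho$ gives
\[
\int_{B_{\tau}}|\nabla_{\alpha}u|^{2}\le C\tau^{-2}\int_{B_{2\tau}}|u|^{2}+2\|u\|_{L^{2}(B_{2\tau})}\|\Delta_{\alpha}u\|_{L^{2}(B_{2\tau})},
\]
so $\nabla_{\alpha}u$ also vanishes to infinite order.

Let $p,q$ correspond to $r_{0}$ in \eqref{exp}. Take $\varepsilon=0$ unless $m=\alpha=1$. In that case take $\varepsilon>0$ so small that $\psi^{-\varepsilon}\in L^{2r_{0}}_{\rm loc}$ and $\psi^{-2\varepsilon}V\in L^{r_{0}}_{\rm loc}$, which is possible since $r>r_{0}$. From \eqref{r0} one checks that $e=2-Q/r_{0}\ge0$. Hence $W=\rho^{e}\psi^{-2\varepsilon}V\in L^{r_{0}}_{\rm loc}$. For $s\in\mathbb{N}+\frac12$ and $\lambda=s+Q/q$, Theorem \ref{main} reads
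\begin{equation}\label{leb}
\|\rho^{-\lambda}\psi^{\varepsilon}g\|_{q}\le C_{0}\|\rho^{e-\lambda}\psi^{-\varepsilon}\Delta_{\alpha}g\|_{p},
\end{equation}
with $C_{0}$ independent of $\lambda$. Since $1/p=1/2+1/(2r_{0})$, H\"older's inequality and Fatou's lemma extend \eqref{leb} to $g=\zeta u$ with $\zeta\in C_{0}^{\infty}(B_{R}\setminus\{0\})$. Both sides are then finite.

Let $\rho_{1}\ge0$ be the largest radius such that $u=0$ in $B_{\rho_{1}}$, and suppose that $\rho_{1}<R$. Choose $\rho_{2}\in(\rho_{1},R)$ with $C_{0}\|W\|_{L^{r_{0}}(B_{\rho_{2}}\setminus B_{\rho_{1}})}\le1/2$. Let $\chi\in C_{0}^{\infty}(B_{R})$ equal $1$ on $B_{\rho_{2}}$. Let $\eta_{j}=\eta(j\rho)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Apply \eqref{leb} to $g=\eta_{j}\chi u$ with $j$ large. On $B_{\rho_{2}}$,
\[
|\Delta_{\alpha}g|\le|Vg|+Cj^{2}\big(|u|+|\nabla_{\alpha}u|\big)\mathbf{1}_{\{1\le j\rho\le2\}} .
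\]
By H\"older's inequality, the first term contributes at most $\frac12\|\rho^{-\lambda}\psi^{\varepsilon}g\|_{q}$ to the right side of \eqref{leb}, and it can be absorbed. The contribution of the second term tends to zero as $j\to\infty$, because $u$ and $\nabla_{\alpha}u$ vanish to infinite order. Outside $B_{\rho_{2}}$ we have $g=\chi u$ and $\rho^{-\lambda}\le\rho_{2}^{-\lambda}$. Letting $j\to\infty$, we obtain
\[
\|(\rho_{2}/\rho)^{\lambda}\psi^{\varepsilon}u\|_{L^{q}(B_{\rho_{2}})}\le2C_{0}\|\rho^{e}\psi^{-\varepsilon}\Delta_{\alpha}(\chi u)\|_{p}<\infty .
\]
The right side does not depend on $\lambda$. Letting $\lambda\to\infty$ gives $u=0$ in $B_{\rho_{2}}$, which contradicts the choice of $\rho_{1}$.
\end{proof}

\section*{Conclusions}
For $m\ge2$, the Carleman estimate rests on Lemmas \ref{sum} and \ref{dil}, and for $m=1$ one more telescoping sum is needed. The argument includes the case $n=2$, $m\ge3$ odd, $\alpha\ge2$, which was left open in \cite{DL}. For $\varepsilon=0$, concentrating $g$ at a point $(0,y_{1})$ with $y_{1}\ne0$ shows that $r\ge Q/2$ is necessary. Thus $r_{0}=Q/2$ is optimal when $n=2$, $m=1$ and $\alpha\ge2$. We make no claim of optimality in the other cases. The Grushin-harmonics for $n=1$ were found by Bramati and Luzzini \cite{BL}. They involve a negative value of $\mu$, to which our lemmas do not apply.

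\end{document}
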